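# The sharp 4-separator threshold for exponentially many Hamiltonian cycles, and the Hakimi–Schmeichel–Thomassen conjecture for large triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 4-connected planar or projective planar triangulation with $n$ vertices and $s$ 4-separators has at least $2^{c(n-2s)}$ Hamiltonian cycles, where $c>0$ is an absolute constant. This replaces the constant $1/324$ in a theorem of Lo and Qian by $1/2$, which we show is best possible. We use this bound to prove that every 4-connected planar triangulation other than the double wheel has at least $(4-o(1))n^2$ Hamiltonian cycles. The Hakimi–Schmeichel–Thomassen conjecture therefore holds for all sufficiently large $n$.

## 1. Introduction

Let $h(G)$ be the number of Hamiltonian cycles of $G$. A *4-separator* is a set of four vertices whose deletion disconnects $G$. A *double wheel* is the join of a cycle and two nonadjacent vertices.

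Hakimi, Schmeichel and Thomassen [3] conjectured in 1979 that every 4-connected planar triangulation on $n$ vertices has $h\ge 2(n-2)(n-4)$, with equality only for the double wheel. The best previous results are the following.

* Alahmadi, Aldred and Thomassen [1] proved $h=2^{\Omega(n)}$ for 5-connected planar and projective planar triangulations.
* Lo and Qian [7] extended this to 4-connected ones with at most $\gamma n$ 4-separators, for any fixed $\gamma<1/324$.
* Liu, Wang and Yu [5] proved $h\ge c_0n^2$ for all 4-connected planar triangulations, with $0<c_0<10^{-16}$. This is still the bound quoted in [2].

We prove two new theorems.

**Theorem 1.**

(a) There is $c>0$ such that every 4-connected triangulation of the plane or the projective plane with $n$ vertices and $s$ 4-separators has at least $2^{c(n-2s)}$ Hamiltonian cycles. In particular, $h=2^{\Omega(n)}$ if $s\le\gamma n$ for a fixed $\gamma<1/2$.

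(b) On each of these surfaces there are infinitely many 4-connected triangulations with $s<n/2$ and $h\le n^{O(1)}$.

**Theorem 2.** Every 4-connected planar triangulation on $n$ vertices other than the double wheel has at least $4n^2-O(n^{21/11})$ Hamiltonian cycles. The constant 4 is best possible.

Theorem 2 proves the conjecture of [3], including the equality case, for all $n\ge n_0$. We do not compute $n_0$ or settle the finitely many smaller orders.

Theorem 1 is proved in Sections 3 and 4, and Theorem 2 in Sections 5–7. The idea of counting cycles by deleting edges comes from [1]. The reductions along separating 4-cycles follow [5, 6].

## 2. Preliminaries

Graphs are simple, and plane graphs are drawn on the sphere. A cycle in a plane graph is *separating* if both of its sides contain a vertex. A plane triangulation on at least five vertices is 4-connected if and only if it has no separating triangle.

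Let $G$ be a 4-connected plane triangulation. We use three standard facts.

* The neighbours of a vertex induce a cycle, called its *link*.
* A 4-cycle is separating if and only if it is induced.
* A vertex set separating $p$ from $q$ contains a cycle with $p$ and $q$ on different sides.

A 4-cycle is *wide* if each side contains at least two vertices. A *piece* is the set $K$ of vertices on one side of a separating 4-cycle, which is called its *boundary*. Contracting $K$ to one vertex gives a 4-connected triangulation $G/K$. A *traversal* of $K$ is a path between two boundary vertices whose set of inner vertices is $K$.

If nonadjacent vertices $a,b$ have at least three common neighbours, the $a$–$b$ paths of length two cut the sphere into *sectors*. A sector bounded by $ac'bc''$ is either *empty*, meaning that it contains only the edge $c'c''$, or contains a piece with at least two vertices.

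We use the following published results.

**(T1)** (Tutte [10]; Thomas and Yu [9].) Every edge of a 4-connected planar or projective planar graph lies in a Hamiltonian cycle.

**(T2)** (Sanders [8].) Let $G$ be a 4-connected plane graph and let $w,x,y$ be distinct vertices. Let $e\ne xy$ be an edge of the face of $G-w$ containing $w$. Then $G-w$ has a Hamiltonian $x$–$y$ path through $e$.

Sanders' theorem gives an $x$–$y$ path through $e$ that is a Tutte path with respect to this face. It is Hamiltonian because $G$ is 4-connected.

**(T3)** (Liu and Yu [6]; see [5, Lemmas 2.1 and 2.2].) Let $K$ be a piece with boundary $uvwx$. Any two boundary vertices are joined by a traversal. If there is only one $u$–$w$ traversal, then $K\cup\{u,w\}$ induces a path, so all vertices of $K$ have degree 4 and are adjacent to $v$ and $x$. If there is only one $u$–$v$ traversal, then $K\cup\{u,v\}$ induces a triangulated polygon with no interior vertex.

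Hence $h(G)\ge h(G/K)$ for every piece $K$.

**(T4)** (Liu, Wang and Yu [5, Section 3].) In a 4-connected plane triangulation on $n$ vertices, any two edges of a triangle lie together in $\Omega(n)$ Hamiltonian cycles.

**(T5)** (Jackson and Yu [4].) Split a plane triangulation along all its separating triangles. The resulting parts are the nodes of its *decomposition tree*, and the separating triangles are the edges. If this tree has maximum degree at most 3, the triangulation is Hamiltonian.

## 3. Proof of Theorem 1(a)

By (T1), $h(G)\ge2$, so we may assume that $n-2s$ is large.

Let $\tilde G$ be $G$ in the planar case, and the double cover of $G$ in the projective case. It is a plane triangulation. Let it have $\tilde n$ vertices and $\tilde s$ separating 4-cycles.

In the projective case, the two lifts of a vertex are at distance at least 3. So a separating cycle of length at most 4 in $\tilde G$ projects to a cycle bounding a disc with a vertex inside. The complementary Möbius band also has a vertex inside, since it cannot be triangulated with fewer than five vertices. Thus $\tilde G$ is 4-connected, and its separating 4-cycles project two-to-one to contractible cycles on 4-separators of $G$.

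Only $O(1)$ vertex sets carry two contractible 4-cycles. Indeed, such a set induces a $K_4$ whose triangles are all homologous, and hence all noncontractible. Any two noncontractible cycles meet, so any two such sets share three vertices. Moreover, three vertices have at most four common neighbours, since $K_{3,5}$ is not projective planar.

In both cases, therefore, $\tilde n-2\tilde s\ge n-2s-O(1)>0$. Let $\tilde G$ have $q$ vertices of degree 4 and $r$ wide 4-cycles, so that $\tilde s=q+r$. Put
$$\delta=\tilde n-2q-r=(\tilde n-2\tilde s)+r\ \ge\ r .$$
It suffices to prove $h(G)=2^{\Omega(\delta)}$.

The *apexes* of an edge are the third vertices of its two faces, and its *diagonal* is the pair of apexes. An edge of $\tilde G$ is *free* if its apexes have no common neighbour other than its ends. An edge of $G$ is free if its lifts are free. Both ends of a free edge have degree at least 5.

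**Lemma 3.** Every Hamiltonian cycle of $G$ has at least $\delta/2$ free edges. At most $6\delta$ faces of $G$ have no vertex of degree 4.

*Proof.* Work in $\tilde G$. We first show that at most $r$ non-free edges have both ends of degree at least 5.

Suppose that $j\ge1$ such edges have diagonal $\{a,b\}$. Each forms an empty sector lying between two nonempty sectors, so these edges are disjoint. If $j=1$, either end of the edge forms a wide 4-cycle with $a$, $b$ and a third common neighbour. If $j\ge2$, any two ends of different edges form a wide 4-cycle with $a$ and $b$. In both cases $a,b$ are opposite on at least $2j$ wide 4-cycles. A 4-cycle has two opposite pairs, so the bound $r$ follows.

A Hamiltonian cycle of $G$ lifts to a 2-factor of $\tilde G$. At most $2q$ edges of this 2-factor meet a vertex of degree 4, so at least $\tilde n-2q-r=\delta$ are free. This proves the first assertion.

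Two adjacent vertices of degree 4 form one side of a wide 4-cycle, so there are at most $r$ such pairs. By inclusion–exclusion, at least $4q-2r$ faces contain a vertex of degree 4. At most $2\tilde n-4q+2r=2\delta+4r\le6\delta$ faces remain. ∎

Let $\Gamma$ be the simple graph obtained from $G$ by adding the diagonals of all free edges. Two distinct free edges *conflict* if one of the following holds:

* they lie on a common face;
* their diagonals are equal, or are sides of a common triangle of $\Gamma$;
* one of them joins the apexes of the other.

**Lemma 4.** There is an absolute constant $\kappa$ such that at most $\delta/4$ free edges have more than $\kappa$ conflicts.

*Proof.* A pair is the diagonal of at most one free edge of $\tilde G$, and hence of at most two free edges of $G$. So each free edge has $O(1)$ conflicts that do not come from triangles, and each triangle of $\Gamma$ causes $O(1)$ conflicts. A vertex of degree 4 in $G$ has degree at most 8 in $\Gamma$. Hence a free edge with an apex of degree 4 has $O(1)$ conflicts in total.

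Colour the edges of $G$ with five colours so that edges on a common face get different colours. The diagonals of one colour class can be drawn without crossings. Thus $\Gamma$ is the union of six graphs embeddable in the surface. It is therefore 35-degenerate, and any $k$ vertices span $O(k)$ triangles.

Let $E_1$ be the set of free edges having at least one apex of degree at least 5. By Lemma 3, $|E_1|\le18\delta$. If both apexes of $e$ have degree at least 5, then every edge conflicting with $e$ through a triangle is in $E_1$. That triangle is then spanned by apexes of edges in $E_1$. So all such edges $e$ together have $O(\delta)$ conflicts, and the lemma follows. ∎

**Lemma 5.** If $F$ is a set of pairwise non-conflicting free edges, then $G-F$ is Hamiltonian.

*Proof.* **Case 1: no edge of $F$ has adjacent apexes.** This always holds in the plane. We show that $G-F$ is 4-connected, so that (T1) applies.

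Otherwise there is a partition $V(G)=A\cup B\cup S$ with $A,B\neq\emptyset$ and $|S|\le3$, such that the nonempty set $F'$ of $A$–$B$ edges lies in $F$. No face has two edges in $F$, so all apexes of edges in $F'$ lie in $S$. Replace each edge of $F'$ by its diagonal. The result is a simple triangulation in which no face meets both $A$ and $B$.

Consider the mod 2 boundary of the union of the faces meeting $A$. It is a null-homologous even subgraph on $S$ that contains all the new diagonals. So it is a triangle $abc$. By non-conflict it contains only one new diagonal, say the diagonal $ab$ of $uv$. Then the cycle $aubc$ of $G$ is null-homologous, and hence contractible. It lifts to a 4-cycle, so $uv$ is not free, a contradiction.

**Case 2: some $uv\in F$ has adjacent apexes $a,b$.** Then $G$ is projective planar, and $ab\notin F$. The triangle $aub$ is noncontractible, since otherwise it is a face and $u$ has degree 3.

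Faces, and triangles made of edges and diagonals, project injectively from $\tilde G$. So the lifted set $\tilde F$ has no conflicts in $\tilde G$, and $\tilde G-\tilde F$ is 4-connected by Case 1.

Draw the diagonal of $uv$ through the two faces of $uv$, and add its two lifts to $\tilde G-\tilde F$. With the two lifts of the edge $ab$, they form a 4-cycle $a'b'a''b''$. Each side of this cycle contains exactly one lift of every vertex other than $a,b$. By 4-connectivity, each side is connected and is adjacent to all four vertices of the cycle. So contracting one side to a vertex $\omega$ leaves a 4-connected plane graph.

Delete $b''$ and use (T2) to find a Hamiltonian $\omega$–$a''$ path through $\omega a'$. Its subpath from $a'$ to $a''$ projects to a Hamiltonian cycle of $G-F$, where any use of the diagonal is replaced by the edge $ab$. ∎

Case 2 needs its own argument. Let $G$ be the join of a vertex $w$ and the square of a long odd cycle, which is a 5-connected projective planar triangulation. Deleting two distant edges $\{i,i+2\}$ and $\{j,j+2\}$ creates the 3-separator $\{w,i+1,j+1\}$. For this reason we do not use the edge-deletion lemma of [7].

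We now finish the proof. Let $E^*$ be the set of free edges with at most $\kappa$ conflicts. Select each edge of $E^*$ independently with probability $1/2$. Let $F$ consist of the selected edges that conflict with no other selected edge.

Fix a Hamiltonian cycle $H$. By Lemmas 3 and 4, it has at least $\delta/4$ edges in $E^*$. Among them choose at least $\delta/(4\kappa^2+4)$ that are pairwise at distance at least 3 in the conflict graph on $E^*$. These edges belong to $F$ independently, each with probability at least $2^{-\kappa-1}$. By Lemma 5, some Hamiltonian cycle always avoids $F$. Hence
$$1\le h(G)\,\bigl(1-2^{-\kappa-1}\bigr)^{\delta/(4\kappa^2+4)},$$
which proves Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

Let $k\ge8$. Take a cycle $x_1\dots x_k$, with indices modulo $k$, and *hubs* $w_i$ subject to $w_i=w_{i+2}$. There are two hubs if $k$ is even, and one if $k$ is odd. The quadrilaterals $w_ix_{i-1}x_ix_{i+1}$ quadrangulate the sphere or the projective plane, respectively. Insert a vertex $y_i$ of degree 4 into the $i$th quadrilateral to obtain a triangulation $G$.

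For even $k$, every triangle is a face, and the only induced 4-cycles are the links of the $y_i$. So $G$ is 4-connected and $s=k=n/2-1$.

For odd $k$, every separator contains the hub. Delete the hub and at most three other vertices. Two consecutive surviving $x$'s are adjacent or have a surviving common neighbour, unless two deleted vertices have indices between them. So the surviving $x$'s lie in one component. A vertex $y_i$ is cut off only if its whole link is deleted. Thus $G$ is 4-connected and $s=k=(n-1)/2$.

The $y_i$ are independent, so a Hamiltonian cycle has exactly $n-2k\le2$ edges that meet no $y_i$. Delete these edges and the hubs. There remain at most four paths covering the cyclic ladder with rungs $x_iy_i$ and rail edges $x_iy_{i+1}$, $y_ix_{i+1}$.

Fix the deleted edges, including those at the hubs, in $n^{O(1)}$ ways. The rungs containing ends of the paths cut the ladder into at most eight stretches. Along a stretch, the number of rail edges used between consecutive rungs has constant parity.

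* If it is odd, every rung is used, and the first rail edge determines the rest.
* If it is even, it is always 0 or 2. It is 0 at most once, since otherwise a cycle is closed.

The rail edges determine which rungs are used. So each stretch has $O(n)$ possibilities, and $h(G)\le n^{O(1)}$. ∎

## 5. Triangulations without wide 4-cycles

From now on, all triangulations are plane.

**Proposition 6.** A 4-connected triangulation $G$ on $n$ vertices with no wide 4-cycle has $h(G)=\Omega(n^3/\log^{12}n)$.

Throughout this section, assume that $n$ is large and $h(G)\le n^3$.

The set $Y$ of vertices of degree 4 is independent, and the separating 4-cycles are exactly the links of its members. Put $X=V(G)\setminus Y$ and $Q=G[X]$. The faces of $Q$ are these links, together with $t=2n-4-4|Y|$ triangles, which we call *defects*. Every triangle of $Q$ is a defect. Theorem 1(a) gives
$$t=O(\log n).$$

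For $x\in X$, let $d(x)$ be its degree in $Q$. Then $d(x)\ge3$. Call $x$ *regular* if it lies on no defect. The link of a regular vertex alternates between $X$ and $Y$. Closed neighbourhoods $N[\cdot]$ are taken in $G$.

**Lemma 7.** Let $G[D]$ be connected, with cycle space generated by triangles. Suppose that $D\cup S$ separates $p$ from $q$, where $|S|\le2$ and $S\cap D=\emptyset$. Then there is a path $J$ with ends in $D$ and with one or two inner vertices, all in $S$, such that closing $J$ by any path of $G[D]$ gives a cycle separating $p$ from $q$.

*Proof.* Some cycle of $G[D\cup S]$ separates $p$ from $q$. It is a mod 2 sum of triangles and of cycles obtained by closing such paths $J$. Separating $p$ from $q$ is additive mod 2, and no triangle separates. ∎

### 5.1. A vertex of large degree

Suppose that a vertex $a$ has degree $\Delta\ge n/\log^5n$. In its link, take $2t+1$ disjoint paths of $L=\lfloor\Delta/(4t+2)\rfloor$ vertices each. We claim that one of them, $I$, has both of the following properties:

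1. no edge of $I$ has both ends in $X$;
2. there is no induced 5-cycle $aczz'c'$ with $c,c'\in I$.

At most $t$ of the paths violate (1).

For each path violating (2), take such a 5-cycle and its side containing the subpath between $c$ and $c'$. This side has an odd number of faces, and each vertex of $Y$ is incident with 0, 2 or 4 of them. So it contains a defect.

These sides are disjoint for different paths. Indeed, the two neighbours of $a$ on a second such cycle lie strictly outside the first side. So its other two vertices are not inside that side, and neither are its edges, because the first cycle is induced. The first side thus lies on one side of the second cycle. The subpath it contains shows that this is not the chosen side. Hence at most $t$ paths violate (2), and the claim follows.

Let $A$ be any subpath of $I$ with distinct ends in $Y$, and let $D=V(A)\cup\{a\}$. We show that $G-D$ is 3-connected.

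If it is not, Lemma 7 gives a cycle $Z$ through $a$ that separates two vertices outside $D$. It has length 4 or 5, and at most two of its vertices lie outside $D$. If it has length 5, both neighbours of $a$ on $Z$ lie in $A$, so $Z$ has a chord by (2). In either case, some 4-cycle $Z'$ on vertices of $Z$ separates the same two vertices. So $Z'$ is the link of some $y\in Y\setminus D$, and $Z'\subseteq Q$.

By (1), $Z'$ contains $a$. Its vertex opposite $a$ is not in $D$, so one of the neighbours of $a$ on $Z'$ lies in $A$. This neighbour is in $X$, so it is an inner vertex of $A$. It is next to $y$ on the link of $a$, so $y\in A$, a contradiction.

Hence $G/D$ is a 4-connected triangulation on at least $n/2$ vertices. Let $w$ be its contracted vertex. Take an edge $xx'$ of $A$ with $x\in X$. Let $p\ne a$ be its other apex, and let $a,x',p,q$ be consecutive on the link of $x$. As $x$ has degree at least 5 in $G$, we have $p,q\notin D$.

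By (T4), $\Omega(n)$ Hamiltonian cycles of $G/D$ contain $pwq$. The vertex $a$ closes $A$ into a cycle. Replace $w$ by this cycle minus the edge $xx'$, attached by $px'$ and $qx$. In the resulting Hamiltonian cycles of $G$, the two neighbours of $a$ determine $A$. There are $\Omega(L^2)$ choices of $A$, so
$$h(G)=\Omega(L^2n)=\Omega(n^3/\log^{12}n).$$

For the rest of this section, assume that the maximum degree $\Delta$ is less than $n/\log^5n$. We derive a contradiction by finding many contractions, each of which divides $h$ by at least $6/5$.

### 5.2. Patches and sites

Call $y\in Y$ *flat* if every vertex within $Q$-distance 2 of its link is regular and has $d=4$.

**Lemma 8.** The link of a flat vertex $y$ can be labelled $uvu'v'$ so that $G-\{y,v,v'\}$ has no $u$–$u'$ path of length at most 4.

*Proof.* Suppose not. Take a shortest such $u$–$u'$ path $P$, and a shortest $v$–$v'$ path $P'$ in $G-\{y,u,u'\}$. Both have length at most 4.

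We may assume that both lie in $Q$. Indeed, a vertex $y'\in Y$ on $P$ can be replaced by either of its two neighbours off $P$. These are not both in $\{v,v'\}$, since otherwise $yvy'v'$ is an induced 4-cycle not contained in $Q$. The same argument applies to $P'$.

By planarity, the two paths share an inner vertex $z$. Suppose that $z$ is adjacent to one of the four ends, say $u$. As $u$ is regular, $z$ is adjacent to neither $v$ nor $v'$. So $P'=vpzp'v'$. The 4-cycles $uvpz$ and $uv'p'z$ are induced, so they bound faces of $Q$. Together with the face $uvu'v'$, this gives $d(u)=3$, a contradiction.

So both paths have length 4 and meet only in their middle vertex. With the link of $y$, they form a graph with nine vertices, twelve edges and four pentagonal regions. There are $36-24=12$ further edge-ends of $Q$ at these nine vertices. Some pentagon therefore receives at most three of them.

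No triangle of $Q$ meets this pentagon, so no face contains three consecutive edges of it. Hence no two consecutive vertices both lack an inward edge. We can thus label the pentagon $c_1\dots c_5$ so that $c_1,c_3,c_5$ have one inward edge each and $c_2,c_4$ have none. The quadrilateral faces at $c_2$ and $c_4$ show that the three inward edges have a common end. This end forms a triangle with $c_1$ and $c_5$, a contradiction. ∎

A *patch* is a vertex set $D$ of one of two kinds:

* $D=N[u]$, where $u$ is regular;
* $D=N[u]\cup N[u']$, where $u,u'$ are as in Lemma 8.

We call $u$ and $u'$ its *centres*. By Lemma 8, a patch of the second kind induces two wheels glued along $vyv'$.

In both cases, $G[D]$ is a triangulated disc with chordless boundary. Each of its edges with both ends in $X$ contains a centre. Each vertex of $Y\cap D$ has at least three neighbours in $D$.

The graph $G-D$ is 2-connected. Otherwise Lemma 7, with $|S|\le1$, gives a path $J=czc'$. By Lemma 8, $c$ and $c'$ are adjacent to a common centre $u$. Then $uczc'$ separates two vertices outside $D$. But one side of this cycle consists of a single neighbour of $u$, a contradiction.

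It follows that $G/D$ is a simple triangulation, possibly with separating triangles. Also, each vertex of $Y\setminus D$ has at most one neighbour in $D$. Two such neighbours would be nonadjacent, and would make it a cut vertex of $G-D$.

A regular boundary vertex $v$ of $D$ is *special* if it has exactly three neighbours outside $D$. The middle one, denoted $y_v$, lies in $Y$.

Call $x\in X$ *light* if it is regular and $d(x)\le8$. A *site* is one of the following.

* **(A)** A regular vertex $v$ with $d(v)=3$ whose $Q$-neighbours $u_1,u_2,u_3$ are light. It has three patches $N[u_j]$, and $v$ is special in each.
* **(B)** A light vertex $u$ with two regular $Q$-neighbours having $d=3$. Its patch $N[u]$ has two special vertices.
* **(C)** A flat vertex. Its patch from Lemma 8 has the two special vertices $v,v'$.

**Lemma 9.** The number $\sigma$ of sites is $\Omega(n)$.

*Proof.* Let $n_3$ be the number of vertices with $d=3$, and call $x$ *heavy* if $d(x)\ge9$. All but $O(\sigma+t)$ vertices with $d=3$ have a heavy $Q$-neighbour. Let each vertex with $d=3$ divide one unit of charge equally among its heavy $Q$-neighbours, if it has any.

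Suppose that consecutive $Q$-neighbours $v,v'$ of a heavy vertex $x$ together send it more than 1. Then $d(v)=d(v')=3$, and their common face is either a defect or a quadrilateral $xvuv'$ with $u$ not heavy. In the second case, $u$ is a site of type (B), or one of $u,v,v'$ is not regular. So there are $O(\sigma+t)$ such triples $(v,x,v')$, and
$$n_3\le\sum_{x\text{ heavy}}d(x)/2+O(\sigma+t).$$

Euler's formula gives $\sum_{x\in X}(d(x)-4)=t-8$, so
$$\sum_{d(x)\ge5}(d(x)-4)\le n_3+t.$$
Since $d/2-4\ge d/18$ for $d\ge9$, these inequalities imply $\sum_{d(x)\ge5}d(x)=O(\sigma+t)$ and $n_3=O(\sigma+t)$.

Thus $O(\sigma+t)$ edges of $Q$ meet a vertex that is not regular or has $d\ne4$. Following a shortest path to such a vertex shows that only $O(\sigma+t)$ vertices of $Y$ are not flat. So $|Y|=O(\sigma+t)$, whereas $|Y|=n/2-O(\log n)$. ∎

Call vertex sets *apart* if they are disjoint and no edge joins two of them.

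**Lemma 10.** Fix a site. Let $G'$ be obtained from $G$ by contracting patches that are apart from one another and from the patches of this site. Then the site has a patch $D$ with $h(G')\ge\frac65h(G'/D)$.

*Proof.* Let $D$ be a patch of the site, contracted to $w$. Let $H$ be a Hamiltonian cycle of $G'/D$, and let $p,q$ be the neighbours of $w$ on $H$. We lift $H$ to $G'$ in one of two ways.

*First kind: $p$ and $q$ have distinct neighbours $p',q'$ in $D$, respectively.* Adding a vertex joined to the boundary of $G[D]$ gives a 4-connected triangulation. By (T2), every boundary edge other than $p'q'$ lies on a Hamiltonian $p'$–$q'$ path of $G[D]$. No single such path contains all these edges. So $H$ has at least two lifts, each with exactly two edges leaving $D$.

*Second kind: $p$ and $q$ have the same unique neighbour $x$ in $D$.* The two extreme outside neighbours of a boundary vertex have other neighbours in $D$. So $x$ has at least four neighbours outside $D$. Hence $x\in X$, and $x$ is not special.

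Let $v$ be any special vertex. Then $y_v\notin\{p,q\}$, so $H$ uses two of the three edges at $y_v$ other than $y_vw$. Thus $H$ contains an edge $y_vz$, where $z$ is an extreme outside neighbour of $v$. This $z$ is adjacent to a boundary neighbour $v^+\in Y$ of $v$.

There is a Hamiltonian cycle $Z$ of $G[D]-x$ through $vv^+$. For a wheel, replace $x$ on the rim by the centre. A patch of the second kind contains the spanning grid with vertices $ij$, where $0\le i\le4$ and $0\le j\le2$. Its special vertices are $20$ and $22$, and by symmetry $x=00$. Continue the path $20,10,11,01,02,12,22$ by
$$21,31,32,42,41,40,30,20\qquad\text{or}\qquad 32,42,41,40,30,31,21,20 .$$
The two resulting cycles cover all four boundary edges at $20$ and $22$.

Now replace $pwq$ by $pxq$, add $Z$, and exchange the edges $y_vz,\ vv^+$ for $vy_v,\ zv^+$. This gives a lift with four edges leaving $D$, one of which is $vy_v$. Different special vertices give different lifts.

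Every lift determines $H$. For the second kind, $x$ is the only vertex of $D$ with two leaving edges, and the outer ends of the other two leaving edges are $y_v$ and $z$. So for sites of types (B) and (C), we have $h(G')\ge2h(G'/D)$.

For type (A), let $G'/N[u_j]$ have $\alpha_j$ cycles of the first kind and $\beta_j$ of the second. Then $h(G')\ge2\alpha_j+\beta_j$. The edges $vy_v$ for the three patches are distinct, and a Hamiltonian cycle uses at most two of them. So $\sum_j\beta_j\le2h(G')$. Adding these four inequalities gives
$$5h(G')\ge2\sum_{j=1}^3(\alpha_j+\beta_j)\ge 6\min_j h(G'/N[u_j]).\qquad∎$$

### 5.3. Contracting many patches

The union of the patches of a site is connected and has bounded size. Each vertex lies in $O(\Delta)$ such unions. By Lemma 9, we can choose $\Omega(\log^5n)$ sites whose unions are disjoint. Contract these unions and colour the resulting planar graph. One colour class gives $\Omega(\log^5n)$ sites whose unions are apart.

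Denote the patches of the $i$th site by $D_{i1},D_{i2},D_{i3}$, repeating the patch for types (B) and (C).

Contract at most one patch of each site, calling the new vertex $w_i$. The result is a simple triangulation, and the surviving vertices of $Y$ are independent and have degree 4. The faces containing none of these vertices are exactly the original $t$ defects.

Each separating triangle contains exactly one $w_i$. Each of its sides has an odd number of faces, and each surviving vertex of $Y$ is incident with 0, 2 or 4 of them. So *every separating triangle partitions the defects into two nonempty sets*.

For $j=1,2,3$, let $G_j$ be obtained by contracting all the patches $D_{ij}$. Every leaf of its decomposition tree has a defect as a face, unless the tree has no edges. Mark the nodes that have a defect as a face or have degree at least 3. The marked nodes cut the tree into at most $2t$ paths. All edges of one path give the same partition of the defects.

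The separating triangles containing $w_i$ form a subtree, and these subtrees are edge-disjoint for different $i$. A subtree with edges in two of the paths contains an end edge of a path. This happens for at most $4t$ values of $i$. Discard these sites, for each $j$.

For each remaining $i$ and each $j$, the separating triangles of $G_j$ through $w_i$ give at most one partition, from a list of at most $2t$. So there are
$$k\ \ge\ \frac{\Omega(\log^5n)-12t}{(2t+1)^3}=\Omega(\log^2n)$$
sites that agree, for each $j$, on this partition or on its absence.

Apply Lemma 10 to these $k$ sites in turn. We obtain a triangulation $G^*$ with $h(G)\ge(6/5)^kh(G^*)$. If $D_{ij}$ was contracted, then a separating triangle of $G^*$ through $w_i$ is also separating in $G_j$, and gives the same partition there. So at most three partitions occur in $G^*$.

A node of degree at least 4 in the decomposition tree of $G^*$ would give four different partitions, because every branch contains a defect. Hence $G^*$ is Hamiltonian by (T5). Therefore $h(G)\ge2^{\Omega(\log^2n)}$, contradicting $h(G)\le n^3$. This proves Proposition 6. ∎

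## 6. A superquadratic bound

**Proposition 11.** There is $c>0$ such that every 4-connected plane triangulation $G$ with $m$ vertices of degree at least 5 has $h(G)\ge cm^{11/5}$.

*Proof.* We use induction on $|V(G)|$. By taking $c\le1$ small enough, we may assume that $m$ exceeds a large absolute constant. Write $h=h(G)$. For a piece $K$, let $m(K)$ be the number of its vertices of degree at least 5.

Call a piece *rich* if every two boundary vertices are joined by at least two traversals. If some rich piece $K$ has $m(K)\le m/5$, then
$$h\ge2h(G/K)\ge2c(4m/5-4)^{11/5}\ge cm^{11/5}.$$
So assume that there is no such piece.

If $G$ has no piece at all, Proposition 6 applies. Otherwise some piece has $m(K)>m/5$. Let $K_0$ be an inclusion-minimal one. No piece properly contained in $K_0$ is rich.

**Step 1: reduction to Proposition 6.** Let $\mathcal K$ be a family of pieces that are properly contained in $K_0$ and are apart. Contract each of them, and contract the piece on the other side of the boundary of $K_0$ to a vertex $\rho$. Choose $\mathcal K$ so that the resulting 4-connected triangulation $P$ has as few vertices as possible. Write $N=|V(P)|$. The contracted vertices are independent and have degree 4.

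Suppose that $N\ge9$ and that $P$ has a wide 4-cycle. A contracted vertex on this cycle has one neighbour on each side. Replace it by its neighbour on a side with at least three vertices. The cycle stays wide. After at most two replacements, it contains no contracted vertex.

The side not containing $\rho$ then corresponds to a piece of $G$ properly contained in $K_0$. Using this piece in place of the members of $\mathcal K$ inside it makes $P$ smaller, a contradiction.

So $N\le8$, or $P$ has no wide 4-cycle. Since $h(P)\le h$, Proposition 6 gives
$$N=O(h^{1/3}\log^4h).\tag{1}$$

**Step 2: the cycles obtained from one piece.** Let $K\in\mathcal K$ have $m(K)\ge20$. By (T3), its boundary can be labelled $uvwx$ so that $K\cup\{u,v\}$ induces a triangulated polygon with no interior vertex.

Let $z$ be the common neighbour of $w$ and $x$ in $K$. The polygon is bounded by the edge $uv$ and two paths. One is a $u$–$z$ path of neighbours of $x$, called the *$x$-side*. The other is a $v$–$z$ path of neighbours of $w$, called the *$w$-side*.

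Links are induced, so every chord of the polygon joins the two sides. Its triangles therefore form a strip from $uv$ to $z$. List $K$ as $z_1,\dots,z_\ell=z$ in order of appearance along this strip. Then $uz_1\dots z_\ell$ is a path. A vertex $z_i$ has degree at least 5 exactly when $i\le\ell-2$ and $z_i,z_{i+1}$ are on different sides.

Every final segment of this list is again a piece of the same form. Choose one, $K'$, with $m(K')=\lfloor m(K)/2\rfloor$, and use the notation above for $K'$. Then $G-K'$ has at least $m/2$ vertices.

One of the edges $uw,vx$ can be added to $G-K'$ without creating a separating triangle. Otherwise, by planarity, a single vertex outside $K'$ is adjacent to all of $u,v,w,x$, and $G-K'$ has only five vertices. By symmetry, assume that $uw$ can be added. By (T4), the graph $G-K'+uw$ has $\Omega(m)$ Hamiltonian cycles containing the path $uwx$.

We replace $uwx$ by a $u$–$x$ path with inner vertex set $K'\cup\{w\}$, as follows.

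* Choose $i\le\ell-2$ with $z_i$ on the $w$-side and $z_{i+1}$ on the $x$-side.
* Follow $uz_1\dots z_i$, continue along the $w$-side to $z$, return along the $x$-side to $z_{i+1}$, and end at $x$.
* Insert $w$ into any edge of the $w$-side between $z_i$ and $z$.

There are at least $(m(K')-1)/2$ choices of $i$, and the $j$th choice from the end allows at least $j$ insertions. So we obtain $\Omega(m(K)^2)$ distinct paths, and at least two. Every edge of these paths meets $K'$. Thus $K$ yields $\Omega(m\cdot m(K)^2)$ Hamiltonian cycles of $G$.

**Step 3: summation.** Suppose that one Hamiltonian cycle arises from $g$ members of $\mathcal K$. These pieces are apart, so the $g$ inserted paths are edge-disjoint. Each can independently be replaced by another path with the same ends and the same vertex set. Hence $2^g\le h$, and
$$\sum_{K\in\mathcal K,\ m(K)\ge20}m(K)^2=O\!\left(\frac{h\log h}{m}\right).$$

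Since $|\mathcal K|\le N$, the Cauchy–Schwarz inequality gives
$$\frac m5<m(K_0)\le21N+O\!\left(\sqrt{\frac{Nh\log h}{m}}\right).$$
Together with (1), this yields $h\ge m^{9/4-o(1)}\ge m^{11/5}$ for large $m$. ∎

## 7. Proof of Theorem 2

Let $G$ be a 4-connected plane triangulation that is not a double wheel. Let it have $n$ vertices, of which $m$ have degree at least 5.

Consider a component, with at least two vertices, of the subgraph induced by the vertices of degree 4. The apexes $a,b$ of one of its edges have degree at least 5, since otherwise $G$ is the octahedron. Following links shows that the whole component is adjacent to $a$ and $b$. As $G$ is not a double wheel, the component is a path $y_1\dots y_\ell$. It is a piece, and its four boundary vertices have degree at least 5.

We call this path a *chain* with *poles* $a,b$. Its edges $y_iy_{i+1}$ with $2\le i\le\ell-2$ are called *deep*.

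Every component of the degree-4 subgraph has four neighbours of degree at least 5. By the edge bound for bipartite planar graphs, there are at most $m$ components. So the number $M$ of deep edges satisfies
$$M\ge n-4m.$$

Contracting deep edges gives a 4-connected triangulation that is not a double wheel. Each of its Hamiltonian cycles lifts to a Hamiltonian cycle of $G$ that uses all the contracted edges.

**Lemma 12.** For any two disjoint deep edges $e,f$, at least eight Hamiltonian cycles of $G$ avoid $e$ and $f$ and use all other deep edges.

*Proof.* Let $a,b$ be the poles of the chain containing $e$.

**Case 1: the chain containing $f$ also has poles $a,b$.** Contract all deep edges of chains with other pairs of poles.

Some sector between $a$ and $b$ is nonempty. By (T3), each nonempty sector has at least two traversals between its two boundary vertices other than $a,b$. Concatenating paths across the sectors gives at least two cycles that cover all vertices except $a,b$. These cycles use every edge of every chain with poles $a,b$.

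Delete $e$ and $f$ from such a cycle. The two remaining paths can be joined through $a$ and $b$ in four ways. This gives eight cycles.

**Case 2: the pairs of poles differ.** Contract all deep edges except $e$. The chain of $f$ becomes a path $z_1z_2z_3$. None of its vertices is adjacent to both $a$ and $b$, so it lies inside a sector with boundary $ac'bc''$.

Write $e=y'y''$, where $c',y',y'',c''$ occur in this order around $a$. Outside this sector there are two pieces. The piece $L'$ contains $y'$ and has boundary $ac'by''$. The piece $L''$ contains $y''$ and has boundary $ay'bc''$. Together they contain all vertices outside the closed sector, and each has at least two vertices because $e$ is deep.

The only neighbour of $y''$ in $L'$ is $y'$. So by (T3), $L'$ is covered by a path from $y'$ to any prescribed one of $a,b,c'$, using no other vertex. The symmetric statement holds for $L''$.

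The closed sector, with the edge $ab$ added, is a 4-connected triangulation $T$. Choose an edge $g$ from $z_2$ to a pole of its chain other than $a$. Apply (T2) to $T-a$, with the ends of $g$ as the ends of the path, and then add $g$. This gives a Hamiltonian cycle of $T-a$ through $g$ and $bc'$. Delete $bc'$ to obtain a $b$–$c'$ path. It contains $g$, so it avoids $z_1z_2$ or $z_2z_3$.

Continue this path from $c'$ through $L'$ to $y'$, then to $a$, and then through $L''$ to $b$. In the last part, $y''$ can be taken next to $a$ or next to $b$. This gives two Hamiltonian cycles avoiding $e$.

We may also interchange the roles of $a$ and $b$, and those of $L'$ and $L''$. In total we obtain eight cycles, distinguished by their edges leaving $L'$ and $L''$.

If one of these cycles avoids $z_1z_2$, expand $z_1$ into two chain vertices. Otherwise expand $z_3$. The avoided edge is now the middle edge of a chain with four vertices. So we have eight distinct cycles avoiding $e$ and $f$ in the graph obtained from $G$ by contracting all other deep edges. Lift them to $G$. ∎

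There are at least $M(M-3)/2$ pairs of disjoint deep edges. By Lemma 12,
$$h(G)\ge4M(M-3).$$
If $h(G)\le4n^2$, then Proposition 11 gives $m=O(n^{10/11})$. So $M\ge n-O(n^{10/11})$, and
$$h(G)\ge4n^2-O(n^{21/11}).$$

For sharpness, take a double wheel with poles $a,b$, and a rim vertex with rim neighbours $c',c''$. Replace this vertex by two adjacent vertices, both joined to $c'$ and $c''$, with one joined to $a$ and the other to $b$. The result is a 4-connected triangulation with a chain of $n-6$ vertices.

Each edge of this chain avoided by a Hamiltonian cycle requires two edges at the poles. So at most two are avoided, and each set of avoided edges allows $O(1)$ cycles. A pair of disjoint deep edges allows exactly eight: there are four ways to attach the poles and two traversals from $c'$ to $c''$. Hence $h=4n^2+O(n)$. ∎
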